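# Linear Time inside Branching Time: Complexity, Trace Invariance, and Two Tokens

Claude

*Autonomous unpublished manuscript*

## Abstract

A branching-time formula is linear if it says exactly that all traces of a system belong to some ω-regular language. The linear formulas of CTL are those that have an equivalent in LTL.

We study the problem of recognising such formulas. Our main result is that deciding whether a CTL formula has an LTL equivalent is EXPTIME-complete. This improves the 2EXPTIME upper bound given by Clarke and Draghicescu's characterisation from 1988, and closes the gap to the known lower bound. Our algorithm works for the whole modal μ-calculus. It replaces a determinisation step by a test for history-determinism.

We also show that one can decide whether a formula is invariant under trace equivalence of finite systems, and whether it is preserved under trace inclusion. Both problems are EXPTIME-complete for CTL and the μ-calculus, and 2EXPTIME-complete for CTL\*.

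## 1 Introduction

### 1.1 Summary of the results

A Kripke structure satisfies an LTL formula $\psi$ if all its traces do, and we write this property as $\mathsf{A}\psi$. A CTL formula instead quantifies over paths at every temporal operator. Sometimes this makes no difference: $\mathsf{AG}\,\mathsf{AF}\,p$ is equivalent to $\mathsf{A}\,\mathsf{GF}\,p$. The formula $\mathsf{AF}\,\mathsf{AG}\,p$, however, is equivalent to no LTL formula [CD88].

> **LTL-expressibility problem.** Given a CTL formula $\varphi$, decide whether $\varphi$ is equivalent to $\mathsf{A}\psi$ for some LTL formula $\psi$.

We show that this problem is EXPTIME-complete. We also determine the complexity of recognising formulas that are linear in two weaker senses.

### 1.2 Linear and branching time

In 1988, Clarke and Draghicescu showed that if $\varphi$ has an LTL equivalent, then the formula $\varphi^d$ obtained by deleting its path quantifiers is one [CD88]. It therefore suffices to check the validity of the CTL\* formula $\varphi\leftrightarrow\mathsf{A}\varphi^d$, which takes doubly exponential time [EJ88]. The known lower bound is EXPTIME-hardness. This gap was noted by Kupferman and Vardi [KV98]; see also [Var01]. In 2000, Maidl showed that the problem is PSPACE-complete for the universal fragment ACTL [Mai00]. To our knowledge, the gap for full CTL has remained open.

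The expensive part of the check is the implication $\mathsf{A}\varphi^d\to\varphi$. To search for a counterexample, one runs a word automaton for $\varphi^d$ on all branches of a tree. This automaton is already exponential, and determinising it costs a second exponential.

**Three notions of linearity.** Grumberg and Kurshan distinguished the following classes of formulas [GK01]. We write $\mathrm{Tr}(M)$ for the set of infinite traces of a structure $M$.

1. A formula $\varphi$ is *linear* (strongly linear in [GK01]) if there is an ω-regular language $W$ such that, for all $M$, we have $M\models\varphi$ if and only if $\mathrm{Tr}(M)\subseteq W$.
2. It is *sub-linear* if, for all finite $M$ and $M'$ with $\mathrm{Tr}(M')\subseteq\mathrm{Tr}(M)$, $M\models\varphi$ implies $M'\models\varphi$.
3. It is *equi-linear* if any two finite structures with the same traces agree on $\varphi$.

Each condition implies the next. The formula $\mathsf{AG}\,p\vee\mathsf{AG}\,q$ is sub-linear but not linear, and $\mathsf{EF}\,p$ is equi-linear but not sub-linear. The last two definitions compare the trace sets of two unknown structures, so they do not directly give a satisfiability question. We know of no earlier decision procedure for them in our setting, where structures carry no fairness constraints.

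### 1.3 History-deterministic automata

A nondeterministic automaton is history-deterministic (HD) if its choices can be made online without losing any accepted word [HP06]. Such an automaton can be run on all branches of a tree without being determinised. Its connection with properties of the form "all branches are in $W$" goes back to Kupferman, Safra, and Vardi [KSV06] and to Niwiński and Walukiewicz [NW98], and was made explicit in [BKKS13].

The direct test for history-determinism determinises the automaton, and so would save us nothing. In 2018, Bagnol and Kuperberg gave a polynomial-time test for Büchi automata, based on the 2-token game [BK18]. Lehtinen and Prakash extended it to parity automata, with a running time that is exponential only in the number of priorities [LP25, Pra25].

### 1.4 Contributions

**Contribution I: recognising linear formulas**

> **Theorem A.** *Deciding whether a CTL formula has an equivalent LTL formula is EXPTIME-complete.*

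We obtain the upper bound from the following more general result.

**Theorem B.** *Deciding whether a formula of the modal μ-calculus is linear is EXPTIME-complete.*

**Contribution II: recognising trace-invariant formulas**

**Theorem C.** *Deciding whether a formula is equi-linear, and deciding whether it is sub-linear, are both EXPTIME-complete for CTL and for the modal μ-calculus, and both 2EXPTIME-complete for CTL\*.*

In all three theorems, the contribution is the upper bound. The lower bounds follow from one routine reduction.

#### Techniques

For Theorem B, we construct an exponential word automaton $\mathcal P$ for the traces that occur in models of $\varphi$. If $\varphi$ is linear, then $\mathcal P$ is HD. We can therefore reject $\varphi$ when $\mathcal P$ is not HD. When $\mathcal P$ is HD, we use it in place of a deterministic automaton to search for a counterexample. Since $\mathcal P$ has only polynomially many priorities, both steps take single exponential time.

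For Theorem C, we introduce *pairings*, which merge states with equal labels two at a time. We show that the subset construction on a finite structure is, up to bisimilarity, a finite composition of pairings. Invariance under one pairing is a satisfiability question. The passage from two states to arbitrarily many adapts the nesting of tokens by which Bagnol and Kuperberg showed that the 2-token and $k$-token games have the same winner [BK18].

### 1.5 Organisation

Section 2 contains the background and the lower bounds. We prove Theorems A and B in Section 3, and Theorem C in Section 4. These two sections can be read independently. Section 5 discusses what remains open.

## 2 Background on Logics, Automata, and Games

### 2.1 Structures and formulas

Let $\Sigma$ be the set of valuations of the propositions in the formula under consideration. A *structure* $M$ has a set of states, an initial state, a label in $\Sigma$ for each state, and an edge relation $\to$ in which every state has a successor. A *trace* is the sequence of labels along an infinite path from the initial state.

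A *simulation* relates equally labelled states of two structures, so that whenever $s$ is related to $t$, every successor of $s$ is related to some successor of $t$. We then say that $t$ simulates $s$. One structure simulates another if this holds for their initial states. A *bisimulation* is a simulation whose converse is also a simulation.

An infinite sequence of priorities satisfies the *parity condition* if the least priority that occurs infinitely often is even.

**Parity formulas.** We treat all our logics in one format, that of alternating automata [Wil01]. A *parity formula* of size $n$ is a directed graph with $n$ nodes, one of which is initial. Each node has a priority, which we may assume is at most $n+1$, and is one of the following:

- a literal or a truth constant, with no successors;
- $\vee$ or $\wedge$, with one or two successors;
- $\Diamond$ or $\Box$, with one successor.

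The *evaluation game* on $M$ has positions $(s,v)$, where $s$ is a state and $v$ is a node. Eve moves at $\vee$ and $\Diamond$, and Adam moves at $\wedge$ and $\Box$. A move replaces $v$ by a successor, and at a modal node it also replaces $s$ by a successor. Eve wins a finite play if it ends at a true literal or constant, and an infinite play if it satisfies the parity condition. We write $M\models\varphi$ if she wins from the pair of the initial state and the initial node. In that case she has a positional winning strategy [EJ91].

Parity formulas are invariant under bisimulation, and are closed under Boolean operations with a linear increase in size. Formulas of CTL and of the μ-calculus translate to parity formulas in polynomial time. Formulas of CTL\* translate in exponential time [BC96, KVW00].

### 2.2 History-determinism

Our word automata are nondeterministic parity automata with priorities on transitions. They are *complete*: every state has a transition on every letter.

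In each round of the *HD game* on such an automaton $\mathcal P$, Adam chooses a letter, and Eve extends her run by a transition on that letter. Eve wins if her run is accepting or the word is not in $L(\mathcal P)$. This game is ω-regular, and hence determined. The automaton is HD if Eve has a winning strategy, which we call a *resolver*.

We use the following consequence of the 2-token theorem of Lehtinen and Prakash [LP25].

**Theorem 2.1** ([Pra25, Theorem 7.19])**.** *Whether a parity automaton $\mathcal P$ with priorities in $\{0,\dots,d\}$ is HD can be decided in time $2^{O(d)}\cdot\mathrm{poly}(|\mathcal P|)$.*

We also need to solve games with two parity conditions.

**Theorem 2.2** ([CHP07])**.** *A game of size $m\geq 2$ whose winning condition is a parity condition, or a conjunction of two parity conditions, with priorities in $\{0,\dots,d\}$ can be solved in time $m^{O(d)}$.*

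### 2.3 Disjunctive automata

A *disjunctive automaton* $\mathcal T$ has a finite set $Q$ of states, an initial state $q_0$, and a priority $\Omega(q)$ for each state. Its transitions are triples $(q,a,S)$ with $q\in Q$, $a\in\Sigma$, and $\emptyset\neq S\subseteq Q$. A round of its *acceptance game* on $M$ proceeds as follows from a position $(s,q)$.

1. Eve chooses a transition $(q,a,S)$, where $a$ is the label of $s$.
2. Eve chooses a relation $R$ between the successors of $s$ and the elements of $S$, in which every successor and every element of $S$ occurs.
3. Adam chooses a pair in $R$ as the next position.

Eve wins if the priorities of the automaton states satisfy the parity condition. The automaton accepts $M$ if she wins from the pair of initial states.

The next result is due to Janin and Walukiewicz [JW95]. We recall the construction because we need a bound on the number of transitions as well as the number of states.

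**Proposition 2.3.** *For a parity formula $\varphi$ of size $n$, one can construct in time $2^{\mathrm{poly}(n)}$ a disjunctive automaton with $\mathrm{poly}(n)$ priorities that accepts exactly the models of $\varphi$.*

*Proof.* A *selection* $c$ chooses a successor of every $\vee$-node. A *$c$-path* is a path in $\varphi$ that follows $c$ at $\vee$-nodes, and stops exactly when it meets a literal, a constant, or a modal node. Given a set $\Gamma$ of nodes and a letter $a$, call $c$ *consistent* with $(\Gamma,a)$ if no $c$-path from $\Gamma$ ends at a literal or constant false in $a$, and every infinite $c$-path from $\Gamma$ satisfies the parity condition.

A *direction* for $(\Gamma,c)$ is either the symbol $\Box$, or a $\Diamond$-node at which a $c$-path from $\Gamma$ ends. A direction $e$ *opens* all $\Box$-nodes, and also $e$ itself if it is a $\Diamond$-node. Let $\Gamma_{c,e}$ consist of the successors of those opened nodes at which a $c$-path from $\Gamma$ ends.

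A *thread* of a sequence $(c_0,e_0)(c_1,e_1)\cdots$ is an infinite path from the initial node that consists of a $c_0$-path ending at a node opened by $e_0$, then a $c_1$-path ending at a node opened by $e_1$, and so on. A Büchi automaton with $\mathrm{poly}(n)$ states can guess a thread that violates the parity condition. By determinising [Pit07] and complementing it, we get a deterministic automaton $\mathcal D$ that accepts when all threads satisfy the parity condition. It has $2^{\mathrm{poly}(n)}$ states and $\mathrm{poly}(n)$ priorities, which we place on states.

The states of $\mathcal T$ are the pairs $(\Gamma,z)$, where $z$ is a state of $\mathcal D$, and they inherit the priority of $z$. Initially, $\Gamma$ contains only the initial node and $z$ is initial. For each $c$ consistent with $(\Gamma,a)$, there is a transition from $(\Gamma,z)$ on $a$ to the set
$$\{(\Gamma_{c,e},\,z\cdot(c,e)) \mid e\text{ is a direction for }(\Gamma,c)\}.$$
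There are at most $2^n$ letters and $2^n$ selections, which gives the time bound.

Suppose that Eve has a positional winning strategy in the evaluation game. In the acceptance game, she uses at $s$ the selection that this strategy makes at $s$. She relates every successor of $s$ to the state for direction $\Box$. For each other direction $e$, she also relates the successor chosen at $(s,e)$ to the state for $e$. Every position $(s,v)$ with $v\in\Gamma$ is reachable under her strategy, so the selection is consistent. Every thread describes a play of her strategy, so she wins.

Conversely, given a winning strategy in the acceptance game, Eve follows its selections in the evaluation game. At a $\Diamond$-node $e$, she moves to a successor related to the state for $e$. When Adam moves from a $\Box$-node to a successor $s'$, she continues with any state related to $s'$. A play with finitely many modal moves is won by consistency. Any other play describes a thread of a sequence accepted by $\mathcal D$, and is won as well. □

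Call a state of $\mathcal T$ *productive* if some structure is accepted from it. Consider the parity game in which Eve chooses a transition $(q,a,S)$, on any letter, and Adam chooses the next state in $S$. Eve wins this game from every productive state, by following an acceptance strategy. Conversely, a positional winning strategy defines a finite accepted structure, whose states are the winning states of $\mathcal T$. This gives the following standard facts.

**Corollary 2.4.** *The productive states of the automaton in Proposition 2.3 can be computed in time $2^{\mathrm{poly}(n)}$. Satisfiability of parity formulas is in EXPTIME, and every satisfiable parity formula has a finite model.*

### 2.4 A common lower bound

**Lemma 2.5.** *Linearity, sub-linearity, and equi-linearity are each EXPTIME-hard for CTL and the μ-calculus, and 2EXPTIME-hard for CTL\*.*

*Proof.* Satisfiability has these lower bounds [FL79, EH85, VS85], and hence so does unsatisfiability. Given $\psi$, let $\varphi=\psi\wedge\mathsf{EX}\,\mathsf{AX}\,p$ for a fresh proposition $p$. If $\psi$ is unsatisfiable, then $\varphi$ is linear, with $W=\emptyset$. It suffices to show that otherwise $\varphi$ is not equi-linear.

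Let $M$ be a finite model of $\psi$ with initial state $s_0$, and let $s_0\to s_1$. The structure $M'$ has states $(s,b)$, where $b\in\{0,1\}$ is the value of $p$. Its initial state is $(s_0,0)$, and $(s,b)\to(s',b')$ whenever $s\to s'$. Every state has a successor without $p$, so $M'\not\models\varphi$.

Obtain $M''$ by adding two states to $M'$. The first is a copy $u$ of $(s_1,0)$ that keeps only the successors satisfying $p$. The second is a new initial state, which is a copy of $(s_0,0)$ with $u$ as an extra successor. Then $\mathrm{Tr}(M'')=\mathrm{Tr}(M')$. When $p$ is ignored, $M''$ is bisimilar to $M$, and $u$ satisfies $\mathsf{AX}\,p$. Thus $M''\models\varphi$. □

## 3 Recognising Linear Formulas

In this section, we prove Theorems A and B. The main step is the following result.

**Theorem 3.1.** *Whether a parity formula of size $n$ is linear can be decided in time $2^{\mathrm{poly}(n)}$.*

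Unsatisfiable formulas are linear, and can be recognised within this time. For Sections 3.1 to 3.3, we therefore fix a satisfiable parity formula $\varphi$ of size $n$.

Let $\mathcal T$ be its disjunctive automaton, with all unproductive states and all transitions that mention them removed. A winning strategy in the acceptance game never uses such a transition, since Adam can move to any element of $S$. The removal thus does not change what the remaining states accept.

### 3.1 The path automaton

Let
$$\mathrm{Paths}(\varphi)=\bigcup_{M\models\varphi}\mathrm{Tr}(M).$$

**Definition 3.2** (Path automaton)**.** *The states of the word automaton $\mathcal P$ are the initial state $\{q_0\}$, the sets $S$ that occur in transitions of $\mathcal T$, and a rejecting sink. It has a transition*
$$S\xrightarrow{\;a\,:\,\Omega(q)\;}S'$$
*for every $q\in S$ and every transition $(q,a,S')$ of $\mathcal T$. In addition, every state has a transition to the sink on every letter.*

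The automaton $\mathcal P$ has size $2^{\mathrm{poly}(n)}$ and $\mathrm{poly}(n)$ priorities. It chooses an element of $S$ only when it reads the next letter, and this delay will be used in Lemma 3.5.

**Lemma 3.3.** $L(\mathcal P)=\mathrm{Paths}(\varphi)$.

*Proof.* Let $M\models\varphi$, and let $s_0s_1\cdots$ be a path with trace $a_0a_1\cdots$. Let Eve follow a winning strategy in the acceptance game. Every successor occurs in her relation, so Adam can follow the path. We obtain transitions $(q_i,a_i,S_{i+1})$ with $q_{i+1}\in S_{i+1}$, such that $\Omega(q_0)\Omega(q_1)\cdots$ satisfies the parity condition. These give an accepting run of $\mathcal P$.

Conversely, an accepting run on $a_0a_1\cdots$ provides such a sequence of transitions. For every state $r$ of $\mathcal T$, choose a structure $M_r$ accepted from $r$. Build a structure from a path $s_0s_1\cdots$ labelled $a_0a_1\cdots$ by adding an edge from $s_i$ to the initial state of $M_r$ for every $r\in S_{i+1}$.

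At $(s_i,q_i)$, Eve plays $(q_i,a_i,S_{i+1})$. She relates $s_{i+1}$ to $q_{i+1}$, and the initial state of each attached $M_r$ to $r$. She wins the play that stays on the path because the run is accepting, and she wins in each $M_r$ by its choice. This structure is thus a model of $\varphi$ with trace $a_0a_1\cdots$. □

Call a structure $M$ a *counterexample* if $\mathrm{Tr}(M)\subseteq L(\mathcal P)$ and $M\not\models\varphi$.

**Lemma 3.4.** *The formula $\varphi$ is linear if and only if there is no counterexample.*

*Proof.* If there is no counterexample, then by Lemma 3.3 the ω-regular language $L(\mathcal P)$ witnesses linearity. Conversely, if $W$ witnesses linearity, then $L(\mathcal P)=\mathrm{Paths}(\varphi)\subseteq W$. Every structure whose traces are in $L(\mathcal P)$ then satisfies $\varphi$. □

### 3.2 Path automata of linear formulas are HD

The next proof adapts to disjunctive automata the argument that good-for-trees automata are HD [KSV06, BKKS13].

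**Lemma 3.5.** *If $\varphi$ is linear, then $\mathcal P$ is history-deterministic.*

*Proof.* Suppose that $\varphi$ is linear and that Adam has a winning strategy $\sigma$ in the HD game on $\mathcal P$. We turn $\sigma$ into a tree $M_\sigma$. Its states are the finite sequences of complete rounds that are consistent with $\sigma$, and its root is the empty sequence. The label of $h$ is the letter $\sigma(h)$. The state $h$ has one successor for each transition with which Eve can answer this letter. There is at least one, because $\mathcal P$ is complete.

Every infinite path of $M_\sigma$ is a play won by Adam, so its trace is in $L(\mathcal P)$. By Lemma 3.4, $M_\sigma\models\varphi$. Let $\tau$ be a winning strategy for Eve in the acceptance game of $\mathcal T$ on $M_\sigma$.

We use $\tau$ to defeat $\sigma$, by playing both games together. Before round $i$, the HD game has history $h_i$ and Eve's run is at $S_i$, while the acceptance game is at a position $(h_i,q_i)$ with $q_i\in S_i$. This holds at the start, with $S_0=\{q_0\}$. Round $i$ proceeds as follows.

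1. Adam plays $a_i=\sigma(h_i)$, which is the label of $h_i$.
2. The strategy $\tau$ gives a transition $(q_i,a_i,S_{i+1})$ and a relation $R$.
3. In the HD game, Eve takes the transition $S_i\xrightarrow{a_i:\Omega(q_i)}S_{i+1}$. This determines a successor $h_{i+1}$ of $h_i$.
4. There is a $q_{i+1}\in S_{i+1}$ with $(h_{i+1},q_{i+1})\in R$. We let Adam choose this pair in the acceptance game.

Since $\tau$ is winning, $\Omega(q_0)\Omega(q_1)\cdots$ satisfies the parity condition. Eve has thus built an accepting run against $\sigma$, which is a contradiction. By determinacy, $\mathcal P$ is HD. □

### 3.3 Searching for a counterexample

Let $\mathcal T'$ be the disjunctive automaton for $\neg\varphi$.

**Definition 3.6** (Counterexample game)**.** *The positions are pairs $(p,q)$ of a state of $\mathcal P$ and a state of $\mathcal T'$, starting with the initial states. In each round:*

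1. *Eve chooses a letter $a$, a transition of $\mathcal P$ on $a$ from $p$ to some $p'$, and a transition $(q,a,S)$ of $\mathcal T'$;*
2. *Adam chooses $q'\in S$, and the play continues from $(p',q')$.*

*Eve wins if the priorities seen in $\mathcal P$ and the priorities seen in $\mathcal T'$ both satisfy the parity condition.*

**Lemma 3.7.** *Suppose that $\mathcal P$ is HD. Then Eve wins the counterexample game if and only if there is a counterexample.*

*Proof.* Given a winning strategy for Eve, let $M$ be the tree of finite sequences of complete rounds that are consistent with it. Label each state with the letter that Eve chooses next. A state has one successor for each $q'$ in the set $S$ that she chooses there.

Along every path, Eve builds an accepting run of $\mathcal P$, so $\mathrm{Tr}(M)\subseteq L(\mathcal P)$. She also wins the acceptance game of $\mathcal T'$ on $M$, by playing the same transitions and relating the successor for $q'$ to $q'$. Hence $M$ is a counterexample.

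For the converse, let $M$ be a counterexample. Fix a resolver for $\mathcal P$, and a winning strategy $\tau$ in the acceptance game of $\mathcal T'$ on $M$. Eve keeps in her memory a play consistent with $\tau$. When this play is at $(s,q)$, she chooses the label of $s$, the transition of $\mathcal P$ given by the resolver, and the transition of $\mathcal T'$ given by $\tau$. When Adam chooses $q'$, she extends her play by a pair $(s',q')$ from the relation given by $\tau$.

The parity condition of $\mathcal T'$ holds because $\tau$ is winning. The letters form a trace of $M$, which is in $L(\mathcal P)$, so the run built by the resolver is accepting as well. □

### 3.4 The algorithm and its consequences

*Proof of Theorem 3.1.* The algorithm has three steps.

1. If $\varphi$ is unsatisfiable, then accept.
2. Construct $\mathcal P$. If it is not HD, then reject.
3. Accept if and only if Eve loses the counterexample game.

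Step 2 is correct by Lemma 3.5, and Step 3 is correct by Lemmas 3.4 and 3.7. All automata and games involved have size $m=2^{\mathrm{poly}(n)}$ and $d=\mathrm{poly}(n)$ priorities. The test in Step 2 takes time $2^{O(d)}\mathrm{poly}(m)$ by Theorem 2.1, and Step 3 takes time $m^{O(d)}$ by Theorem 2.2. With Proposition 2.3 and Corollary 2.4, the total time is $2^{\mathrm{poly}(n)}$. □

Theorem 3.1 and Lemma 2.5 together give Theorem B.

**Theorem B.** *Deciding whether a formula of the modal μ-calculus is linear is EXPTIME-complete.*

Our main result now follows.

**Theorem A.** *Deciding whether a CTL formula has an equivalent LTL formula is EXPTIME-complete.*

*Proof.* By Theorem 3.1 and Lemma 2.5, it suffices to recall why a CTL formula $\varphi$ has an LTL equivalent exactly when it is linear [CD88, GK01]. One direction holds because LTL defines only ω-regular languages.

For the other, let $W$ witness linearity, and view a word $w$ as a structure with a single path. Path quantifiers have no effect on this structure. Thus $w\in W$ if and only if $w\models\varphi$, if and only if $w\models\varphi^d$. It follows that $\varphi$ is equivalent to $\mathsf{A}\varphi^d$. □

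The same bound holds when the LTL formula is part of the input.

**Corollary 3.8.** *Given a CTL formula $\varphi$ and an LTL formula $\psi$, deciding whether $\varphi$ is equivalent to $\mathsf{A}\psi$ is EXPTIME-complete.*

*Proof.* The equivalence holds if and only if $\varphi$ is linear and the LTL formulas $\varphi^d$ and $\psi$ are equivalent. The latter can be checked in PSPACE [SC85]. For hardness, take $\psi$ to be false. □

## 4 Recognising Trace-Invariant Formulas

In this section, we prove Theorem C. All structures are now finite. For a set $X$ of states, we write $\mathrm{Post}(X)$ for the set of their successors. A *block* is a nonempty set of states with a common label, which we also regard as the label of the block.

The *determinisation* $D(M)$ of a structure $M$ with initial state $s_0$ has the blocks of $M$ as its states, and $\{s_0\}$ as its initial state. The successors of $X$ are the maximal blocks contained in $\mathrm{Post}(X)$. If $M$ and $M'$ have the same traces, then $D(M)$ and $D(M')$ are bisimilar: relate the blocks reached by the same finite sequence of labels.

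### 4.1 Pairings

**Definition 4.1** (Pairing)**.** *A structure $K$ is a pairing of a structure $N$ if every state $k$ of $K$ can be assigned a block $[k]$ of $N$, with at most two elements and with the same label as $k$, so that:*

1. *the initial state of $K$ is assigned the singleton of the initial state of $N$;*
2. *for every $k$, we have $\bigcup_{k\to k'}[k']=\mathrm{Post}([k])$.*

We think of $[k]$ as the positions of two tokens in $N$.

**Lemma 4.2.** *If $K$ is a pairing of $N$, then $\mathrm{Tr}(K)=\mathrm{Tr}(N)$.*

*Proof.* Consider finite paths from the initial states. By Condition 2, a path $s_0\cdots s_\ell$ in $N$ can be followed forwards by a path $k_0\cdots k_\ell$ in $K$ with $s_i\in[k_i]$. Likewise, given $k_0\cdots k_\ell$, we can choose $s_\ell\in[k_\ell]$ and then choose predecessors $s_i\in[k_i]$ backwards. By Condition 1, $s_0$ is initial. The two structures thus have the same finite traces, and by König's lemma they have the same infinite traces. □

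The main step towards Theorem C is the following result.

**Theorem 4.3.** *For every finite structure $M$, there is a sequence $M=N_0,N_1,\dots,N_\ell$ of finite structures such that each $N_{i+1}$ is a pairing of $N_i$, and $N_\ell$ is bisimilar to $D(M)$.*

### 4.2 From two tokens to the subset construction

For $j\geq1$, let $M^{(j)}$ be the structure whose states are the blocks of $M$ with at most $j$ elements. Its initial state is $\{s_0\}$, and $X\to Y$ whenever $Y\subseteq\mathrm{Post}(X)$. This is a version of the $j$-subset construction of Kuperberg and Majumdar [KM19]. The structure $M^{(1)}$ is isomorphic to $M$. When $j$ is the number of states of $M$, the structure $M^{(j)}$ simulates $D(M)$.

Write $\Pi(N)=N^{(2)}$. This is a pairing of $N$, with $[X]=X$.

**Lemma 4.4.** *If $N'$ simulates $N$, then $\Pi(N')$ simulates $\Pi(N)$.*

*Proof.* Relate $X$ to $X'$ if every element of $X$ is simulated by an element of $X'$. Given $X\to Y$, choose for each $y\in Y$ an element of $\mathrm{Post}(X')$ that simulates it. The chosen elements form a block $Y'$ of size at most two, with $X'\to Y'$ and $Y$ related to $Y'$. □

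We next show that by nesting pairs, we can track one more state.

**Lemma 4.5.** *If $2^r\geq j+1$, then $\Pi^r(M^{(j)})$ simulates $M^{(j+1)}$.*

*Proof.* Let $N$ be any structure. A tuple $\bar x=(x_1,\dots,x_{2^r})$ of equally labelled states of $N$ determines a state $\langle\bar x\rangle$ of $\Pi^r(N)$. For $r=0$, it is $x_1$. For $r>0$, it is the set of the states determined by the two halves of $\bar x$.

For two such tuples, we have $\langle\bar x\rangle\to\langle\bar y\rangle$ in each of the following cases.

- (a) For every $i$, we have $x_i\to y_i$.
- (b) There is an index $l$ such that $x_l\to y_i$ for every $i$.

Both follow by induction on $r$. In (a), each half of $\bar x$ leads to the corresponding half of $\bar y$. In (b), the half that contains $x_l$ leads to both halves of $\bar y$.

Now take $N=M^{(j)}$. Say that a tuple $\bar X=(X_1,\dots,X_{2^r})$ of states of $N$ *represents* a block $X$ if every $X_i$ is contained in $X$, and every subset of $X$ with at most $j$ elements is contained in some $X_i$. Every block $X$ with at most $j+1$ elements has a representation. If $|X|\leq j$, we repeat $X$. Otherwise, we list its $j+1$ subsets of size $j$, with repetitions if needed.

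We claim that relating $X$ to $\langle\bar X\rangle$, whenever $\bar X$ represents $X$, gives a simulation. The initial states are related. Suppose that $\bar X$ represents $X$, and that $X\to Y$ in $M^{(j+1)}$. Choose a map $g\colon Y\to X$ with $g(y)\to y$ for all $y\in Y$. We distinguish two cases.

**Case 1.** The image of $g$ has at most $j$ elements.

The image is then contained in some $X_l$, so $Y\subseteq\mathrm{Post}(X_l)$. Let $\bar Y$ be any representation of $Y$. We have $X_l\to Y_i$ for all $i$, and (b) applies.

**Case 2.** The image of $g$ has $j+1$ elements.

The map $g$ is then a bijection. The sets $Y_i=g^{-1}(X_i)$ represent $Y$ and satisfy $X_i\to Y_i$, so (a) applies. □

One more pairing takes us from simulation to bisimulation.

**Lemma 4.6.** *If $N$ simulates $D(N)$, then some pairing of $N$ is bisimilar to $D(N)$.*

*Proof.* The states of $K$ are the triples $(u,v,X)$ in which $X$ is a block of $N$, $u,v\in X$, and $v$ simulates the state $X$ of $D(N)$. Such a triple has the label of $X$ and is assigned the block $\{u,v\}$. The initial state is $(s_0,s_0,\{s_0\})$, where $s_0$ is initial in $N$. We let $(u,v,X)\to(u',v',X')$ if $X\to X'$ in $D(N)$ and $u',v'\in\mathrm{Post}(\{u,v\})$.

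Fix a state $(u,v,X)$. For every edge $X\to X'$ of $D(N)$, the state $v$ has a successor $v'$ that simulates $X'$. This successor is in $\mathrm{Post}(X)$ and has the label of $X'$, so $v'\in X'$. Hence $(u,v,X)\to(v',v',X')$. It follows that every state of $K$ has a successor, and that projection onto the third component is a bisimulation.

Finally, let $w\in\mathrm{Post}(\{u,v\})$. Take the successor $X'$ of $X$ that contains $w$, and choose $v'$ as above. Then $(u,v,X)\to(w,v',X')$. This gives one inclusion in Condition 2 of Definition 4.1, and the other holds by the definition of the edges. □

*Proof of Theorem 4.3.* For every $j$, some $\Pi^m(M)$ simulates $M^{(j)}$. For $j=1$, take $m=0$. If $m$ works for $j$ and $2^r\geq j+1$, then $\Pi^{m+r}(M)$ simulates $\Pi^r(M^{(j)})$ by Lemma 4.4, and hence simulates $M^{(j+1)}$ by Lemma 4.5.

Thus some $N=\Pi^m(M)$ simulates $D(M)$. By Lemma 4.2, $N$ and $M$ have the same traces, so $D(N)$ is bisimilar to $D(M)$. Lemma 4.6 then provides the last pairing in the sequence. □

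**Corollary 4.7.** *A parity formula $\varphi$ is equi-linear if and only if $K$ and $N$ agree on $\varphi$ whenever $K$ is a pairing of $N$.*

*Proof.* The condition is necessary by Lemma 4.2. If it holds, then every $M$ agrees with $D(M)$ on $\varphi$, by Theorem 4.3. Structures with the same traces have bisimilar determinisations, and so they agree on $\varphi$. □

### 4.3 Testing a single pairing

**Lemma 4.8.** *Given a parity formula $\varphi$, one can construct in polynomial time a parity formula that is satisfiable if and only if some structure and one of its pairings disagree on $\varphi$.*

*Proof.* We add two propositions $x_0,x_1$, viewed as bits. The bit $x_j$ at a state says from which token of the preceding state token $j$ has come. Call a structure $L$ over the extended alphabet *well-formed* if it satisfies
$$\mathit{wf}=\mathsf{AX}(\neg x_0\wedge\neg x_1)\;\wedge\;\mathsf{AX}\,\mathsf{AG}\big(\mathsf{EX}(x_0\vee x_1)\wedge\mathsf{EX}(\neg x_0\vee\neg x_1)\big).$$
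We discard unreachable states. The initial state $s_0$ of a well-formed structure then has no incoming edges, since it violates $\mathsf{EX}(x_0\vee x_1)$.

A well-formed $L$ describes two structures over $\Sigma$.

- The structure $L^\downarrow$ is obtained by forgetting the two bits.
- The structure $L^\uparrow$ has the initial state $(s_0,0)$, and the states $(s,i)$ for $s\neq s_0$ and $i\in\{0,1\}$. Labels are inherited from $L^\downarrow$. We let $(s,i)\to(s',j)$ if $s\to s'$ and $x_j(s')=i$.

By well-formedness, every state of $L^\uparrow$ has a successor. Moreover, $L^\downarrow$ is a pairing of $L^\uparrow$, where $[s]$ consists of the states with first component $s$.

Up to bisimilarity, every pairing arises in this way. Let $K$ be a pairing of $N$, and write $[k]=\{k^0,k^1\}$, where the two elements may coincide. Let $L$ have the states $(k,b_0,b_1)$, labelled by the label of $k$ and the bits $x_0=b_0$, $x_1=b_1$. There is an edge from $(k,b_0,b_1)$ to $(k',b'_0,b'_1)$ if
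$$k\to k'\quad\text{and}\quad k^{b'_j}\to (k')^{j}\ \text{ for }j=0,1.$$
Add a new initial state with the label of the initial state $k_0$ of $K$, and with an edge to $(k',0,0)$ for each successor $k'$ of $k_0$.

If $k\to k'$, then both elements of $[k']$ have predecessors in $[k]$, so suitable bits exist. Hence $L^\downarrow$ is bisimilar to $K$. Also, every successor of $k^i$ is of the form $(k')^j$ with $k\to k'$, and we can choose the bits so that $b'_j=i$. Hence $L$ is well-formed, and relating $((k,b_0,b_1),i)$ to $k^i$, and the initial states to each other, is a bisimulation between $L^\uparrow$ and $N$.

It remains to evaluate $\varphi$ on $L^\uparrow$ from within $L$. The formula $\varphi^\uparrow$ has two copies $v^0,v^1$ of each node $v$ of $\varphi$, with the priority of $v$, and starts at copy $0$ of the initial node. Literals, constants, and Boolean nodes are copied with the superscript unchanged. If $v$ is a $\Diamond$-node or a $\Box$-node with successor $w$, then $v^i$ is, respectively,
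$$\Diamond\bigvee_{j\in\{0,1\}}\big(x_j=i\wedge w^j\big)\qquad\text{or}\qquad\Box\bigwedge_{j\in\{0,1\}}\big(x_j\neq i\vee w^j\big).$$
The auxiliary nodes get the largest priority.

The position $(s,v^i)$ corresponds to the position $((s,i),v)$ in the evaluation game of $\varphi$ on $L^\uparrow$. In a modal move, the same player chooses $s'$ and $j$, and the opponent can win immediately if and only if $(s',j)$ is not a successor of $(s,i)$. Thus $L\models\varphi^\uparrow$ if and only if $L^\uparrow\models\varphi$.

Since satisfiable formulas have finite models, the formula $\mathit{wf}\wedge\neg(\varphi\leftrightarrow\varphi^\uparrow)$ is as required. □

### 4.4 Trace inclusion

A *substructure* is a structure induced by a set of states that contains the initial state, and in which every state keeps a successor.

**Lemma 4.9.** *A parity formula is sub-linear if and only if it is equi-linear and preserved under taking substructures of finite structures.*

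*Proof.* Both conditions are clearly necessary. Suppose that they hold, that $M\models\varphi$, and that $\mathrm{Tr}(M')\subseteq\mathrm{Tr}(M)$. The two initial states have the same label. Form $U$ from the disjoint union of $M$ and $M'$ by adding a new initial state with this label, and with the successors of both old initial states.

Then $\mathrm{Tr}(U)=\mathrm{Tr}(M)$, so $U\models\varphi$. Removing the states of $M$ leaves a substructure that is bisimilar to $M'$. Hence $M'\models\varphi$. □

We can now conclude.

**Theorem C.** *Deciding whether a formula is equi-linear, and deciding whether it is sub-linear, are both EXPTIME-complete for CTL and for the modal μ-calculus, and both 2EXPTIME-complete for CTL\*.*

*Proof.* By Corollary 4.7, Lemma 4.8, and Corollary 2.4, equi-linearity of parity formulas is in EXPTIME.

Preservation under substructures, studied in [DH00], can be checked by the usual relativisation. Take a fresh proposition $z$. Obtain $\varphi^z$ by replacing each $\Diamond w$ by $\Diamond(z\wedge w)$, and each $\Box w$ by $\Box(\neg z\vee w)$. Preservation fails exactly when
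$$z\wedge\mathsf{AG}(z\to\mathsf{EX}\,z)\wedge\varphi\wedge\neg\varphi^z$$
is satisfiable. By Lemma 4.9, sub-linearity of parity formulas is therefore in EXPTIME too.

The translations from Section 2.1 give the stated upper bounds, and Lemma 2.5 gives the lower bounds. □

## 5 Open Problems

**LTL-expressibility for the μ-calculus.** Unlike a CTL formula, a linear μ-calculus formula need not have an LTL equivalent. It has one exactly when $L(\mathcal P)$ is also star-free. Star-freeness is in PSPACE for Büchi automata [DG08], so Theorem 3.1 gives an EXPSPACE upper bound. The reduction in Lemma 2.5 gives only EXPTIME-hardness.

**Open Problem 1.** *What is the complexity of deciding whether a μ-calculus formula has an equivalent LTL formula?*

**Infinite structures.** The number of pairings used in Theorem 4.3 depends on the number of states, and so our proof of Theorem C applies only to finite structures.

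**Open Problem 2.** *Does invariance of a μ-calculus formula under pairings of finite structures imply its invariance under trace equivalence of all finitely branching structures?*

## References

- [BC96] G. Bhat and R. Cleaveland. Efficient model checking via the equational μ-calculus. LICS 1996.
- [BK18] M. Bagnol and D. Kuperberg. Büchi good-for-games automata are efficiently recognizable. FSTTCS 2018.
- [BKKS13] U. Boker, D. Kuperberg, O. Kupferman, and M. Skrzypczak. Nondeterminism in the presence of a diverse or unknown future. ICALP 2013.
- [CD88] E. M. Clarke and I. A. Draghicescu. Expressibility results for linear-time and branching-time logics. REX Workshop 1988, LNCS 354.
- [CHP07] K. Chatterjee, T. A. Henzinger, and N. Piterman. Generalized parity games. FoSSaCS 2007.
- [DG08] V. Diekert and P. Gastin. First-order definable languages. In *Logic and Automata: History and Perspectives*, 2008.
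- [DH00] G. D'Agostino and M. Hollenberg. Logical questions concerning the μ-calculus: interpolation, Lyndon and Łoś–Tarski. *J. Symbolic Logic*, 2000.
- [EH85] E. A. Emerson and J. Y. Halpern. Decision procedures and expressiveness in the temporal logic of branching time. *J. Comput. Syst. Sci.*, 1985.
- [EJ88] E. A. Emerson and C. S. Jutla. The complexity of tree automata and logics of programs. FOCS 1988.
- [EJ91] E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
- [FL79] M. J. Fischer and R. E. Ladner. Propositional dynamic logic of regular programs. *J. Comput. Syst. Sci.*, 1979.
- [GK01] O. Grumberg and R. P. Kurshan. Which branching-time properties are effectively linear? *J. Logic Comput.*, 2001.
- [HP06] T. A. Henzinger and N. Piterman. Solving games without determinization. CSL 2006.
- [JW95] D. Janin and I. Walukiewicz. Automata for the modal μ-calculus and related results. MFCS 1995.
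- [KM19] D. Kuperberg and A. Majumdar. Computing the width of non-deterministic automata. *Log. Methods Comput. Sci.*, 2019.
- [KSV06] O. Kupferman, S. Safra, and M. Y. Vardi. Relating word and tree automata. *Ann. Pure Appl. Logic*, 2006. Conference version in LICS 1996.
- [KV98] O. Kupferman and M. Y. Vardi. Relating linear and branching model checking. PROCOMET 1998.
- [KVW00] O. Kupferman, M. Y. Vardi, and P. Wolper. An automata-theoretic approach to branching-time model checking. *J. ACM*, 2000.
- [LP25] K. Lehtinen and A. Prakash. The 2-token theorem: recognising history-deterministic parity automata efficiently. STOC 2025. arXiv:2503.24244.
- [Mai00] M. Maidl. The common fragment of CTL and LTL. FOCS 2000.
- [NW98] D. Niwiński and I. Walukiewicz. Relating hierarchies of word and tree automata. STACS 1998.
- [Pit07] N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.*, 2007.
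- [Pra25] A. Prakash. *History-Deterministic Parity Automata: Games, Complexity, and the 2-Token Theorem*. PhD thesis, University of Warwick, 2025. arXiv:2501.12302.
- [SC85] A. P. Sistla and E. M. Clarke. The complexity of propositional linear temporal logics. *J. ACM*, 1985.
- [Var01] M. Y. Vardi. Branching vs. linear time: final showdown. TACAS 2001.
- [VS85] M. Y. Vardi and L. Stockmeyer. Improved upper and lower bounds for modal logics of programs. STOC 1985.
- [Wil01] T. Wilke. Alternating tree automata, parity games, and modal μ-calculus. *Bull. Belg. Math. Soc.*, 2001.
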